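\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\van}{\mathrm{van}}
\newcommand{\prim}{\mathrm{prim}}
\newcommand{\spe}{\mathrm{sp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Topological Abel-Jacobi map for singular subvarieties]{Topological Abel-Jacobi map for singular subvarieties and the canonical splitting}
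\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhang proved that the topological Abel-Jacobi maps of Zhao and Schnell agree on the vanishing cycles of a smooth hyperplane section of an odd-dimensional projective manifold. We extend both constructions, and their equality, to every proper closed analytic subset of a compact K\"ahler manifold and to every degree. The mixed Hodge structures involved are no longer $\R$-split. The main point is that the iterated $dd^c$-lemma computes their canonical splitting in the sense of Cattani, Kaplan and Schmid. We show that the resulting map is compatible with algebraic degenerations, that this property characterizes it on singular hyperplane sections, and we determine exactly the hyperplane sections at which Zhao's map has limits along all sectors.
\end{abstract}

\maketitle

\section{Introduction}

A divisor of degree zero on a compact Riemann surface has two Abel-Jacobi invariants. One is obtained by integration over a chain that bounds the divisor. The other is read off from the mixed Hodge structure on the complement of its support. The two are equal, and the same holds for algebraic cycles of any dimension (see \cite[Section 1]{Zh1} and the references there). This paper concerns the corresponding statement for topological cycles that lie on a subvariety.

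Throughout, $X$ is a connected compact K\"ahler manifold of dimension $n$, $Y\subsetneq X$ is a closed analytic subset, $U=X\setminus Y$, and $k\ge 1$. We put $d^c=i(\bar\partial-\partial)$ and
\begin{gather*}
H_{k-1}(Y)_{\van}=\ker\big(H_{k-1}(Y,\Z)\to H_{k-1}(X,\Z)\big),\\
P^k(Y)=\ker\big(H^k(X,\R)\to H^k(Y,\R)\big),\qquad
J_k(X,Y)=P^k(Y)^{\vee}/H_k(X,\Z).
\end{gather*}
Since $P^k(Y)$ is defined over $\mathbb Q$, the group $J_k(X,Y)$ is a compact real torus. We always represent a class in $P^k(Y)$ by a real form $\omega$ with $d\omega=d^c\omega=0$, for instance the harmonic one.

\subsection{Smooth Hyperplane Sections}
Suppose that $X$ is projective, $k=n$ is odd, and $Y$ is a smooth hyperplane section. Then $P^n(Y)=H^n_{\prim}(X,\R)$, and $J_n(X,Y)$ is the real torus underlying the primitive intermediate Jacobian $J_{\prim}(X)$. Zhao \cite{Zhao} attaches to a vanishing cycle $\partial\Gamma$ the functional
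\begin{equation}\label{eq:zhao}
[\omega]\mapsto\int_\Gamma\omega-\int_{\partial\Gamma}d^c\sigma,\qquad\text{where } \omega_{|Y}=dd^c\sigma .
\end{equation}
Schnell proposed a second construction. The weights of $H^n(U)$ are $n$ and $n+1$, so this mixed Hodge structure is $\R$-split. A vanishing cycle therefore has a distinguished real lift to $H^n(U)$, and one subtracts an integral lift from it. Zhang \cite[Theorem 1.5]{Zh1} proved that the two constructions agree, and expressed the result in terms of logarithmic forms.

It is remarked in \cite{Zh1} that an ordinary double point can be allowed, because the $\R$-splitting survives. For general singular $Y$ both definitions break down: the potential $\sigma$ need not exist, and the mixed Hodge structure need not split over $\R$. This happens already for a nodal curve on a surface (Section \ref{sec:nodal}).

\begin{question}\label{q}
Do the two constructions and their equality extend to arbitrary $Y$? Does the extension describe the limit of Zhao's map when a smooth $Y$ degenerates?
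\end{question}

\subsection{Construction via Differential Forms}
Choose a log resolution $\pi:X'\to X$. Thus $X'$ is compact K\"ahler, $\pi$ is an isomorphism over $U$, and $D=\pi^{-1}(Y)=\bigcup D_j$ is a simple normal crossing divisor. Let $D^{(0)}=X'$, let $D^{(s)}$ be the disjoint union of the $s$-fold intersections of the $D_j$, and let $\rho$ be the alternating restriction of forms from $D^{(s)}$ to $D^{(s+1)}$. For $[\omega]\in P^k(Y)$ one can solve successively (Lemma \ref{lem:ladder})
\begin{equation}\label{eq:sigma}
\rho(\pi^*\omega)=dd^c\sigma_1,\qquad \rho(d^c\sigma_1)=dd^c\sigma_2,\qquad \rho(d^c\sigma_2)=dd^c\sigma_3,\quad\dots
\end{equation}
with $\sigma_s$ a real form on $D^{(s)}$. A class $\alpha\in H_{k-1}(Y)_{\van}$ is the boundary of some $\Gamma\in H_k(X,Y,\Z)=H_k(X',D,\Z)$. By Mayer-Vietoris, $\Gamma$ is represented by smooth $(k-s)$-chains $\Gamma_s$ on $D^{(s)}$ with $\partial\Gamma_s=\rho_*\Gamma_{s+1}$.

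\begin{definition}
The \emph{generalized Zhao map} $A^{\mathrm Z}_Y:H_{k-1}(Y)_{\van}\to J_k(X,Y)$ sends $\alpha$ to the functional
\begin{equation}\label{eq:AZ}
[\omega]\mapsto\int_{\Gamma_0}\pi^*\omega+\sum_{s\ge1}(-1)^s\int_{\Gamma_s}d^c\sigma_s .
\end{equation}
\end{definition}

For a smooth divisor this is \eqref{eq:zhao}.

\subsection{Construction via the Canonical Splitting}
Lefschetz duality identifies $H^{2n-k}(U,\Z)$ with $H_k(X,Y,\Z)$. Let $\Res$ denote minus the boundary map; for a smooth divisor this is the usual residue. There is an exact sequence
\begin{equation}\label{eq:res}
0\to P^k(Y)^\vee\to H^{2n-k}(U,\R)\xrightarrow{\ \Res\ }H_{k-1}(Y)_{\van}\otimes\R\to0,
\end{equation}
whose first term is the lowest weight part $W_{2n-k}$. The weight filtration of every real mixed Hodge structure has a \emph{canonical splitting} over $\R$, also called the $\mathfrak{sl}_2$-splitting, which comes from the work of Cattani, Kaplan and Schmid \cite{CKS}. In general it does not respect the Hodge filtration. The summands of weight greater than $2n-k$ define a section $s_\R$ of \eqref{eq:res}.

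\begin{definition}
The \emph{generalized Schnell map} $A^{\mathrm S}_Y:H_{k-1}(Y)_{\van}\to J_k(X,Y)$ sends $\alpha$ to $s_\R(\alpha)-\tilde\alpha_\Z$, where $\tilde\alpha_\Z\in H^{2n-k}(U,\Z)$ is any class with residue $\alpha$.
\end{definition}

For a smooth hyperplane section this is Schnell's definition.

\subsection{Main Theorem}

\begin{theorem}\label{thm:main}
Let $X$ be a compact K\"ahler manifold, $Y\subsetneq X$ any closed analytic subset, and $k\ge1$. Then $A^{\mathrm Z}_Y$ is independent of all choices, including the resolution, and
\[A^{\mathrm Z}_Y=A^{\mathrm S}_Y .\]
The common map $A_Y$ sends $\alpha$ to the functional
\begin{equation}\label{eq:log}
[\omega]\mapsto-\int_{X'}\pi^*\omega\wedge\varphi-\sum_{s\ge1}\int_{D^{(s)}}d^c\sigma_s\wedge\Res^s\varphi ,
\end{equation}
where $\varphi$ is a closed form with logarithmic poles along $D$ that represents $\tilde\alpha_\Z$, and $\Res^s\varphi$ is its iterated residue. Moreover, $A_Y$ is functorial for holomorphic maps of pairs. On analytic cycles supported in $Y$ and homologous to zero in $X$, it is the projection of Griffiths' Abel-Jacobi map to $J_k(X,Y)$.
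\end{theorem}

We turn to the second half of Question \ref{q}. Let $X$ be projective, let $S$ be an irreducible quasi-projective variety, and let $Y_t\subsetneq X$ be the fibers of a closed algebraic subset of $X\times S$. Fix a smooth dense Zariski open $S^\circ\subseteq S$ over which the pairs $(X,Y_t)$ are topologically locally trivial and the $H^k(X,Y_t)$ form an admissible variation of mixed Hodge structure. The fibers over $S^\circ$ may be singular.

Let $o\in S$. For $t$ near $o$, the set $Y_t$ lies in a neighborhood that deformation retracts onto $Y_o$. This gives specialization maps $\spe$ from the homology of $Y_t$ and of $(X,Y_t)$ to that of $Y_o$ and of $(X,Y_o)$. It also gives an inclusion $P^k(Y_o)\subseteq P^k(Y_t)$, hence a projection $J_k(X,Y_t)\to J_k(X,Y_o)$. A \emph{sector at $o$} is a semialgebraic set $B\subseteq S^\circ$ with $o\in\overline B$, such that $o$ has arbitrarily small neighborhoods meeting $B$ in a connected set. If $\alpha_t\in H_{k-1}(Y_t)_{\van}$ is locally constant on a sector, then $\alpha_o=\spe(\alpha_t)$ does not depend on $t$ near $o$.

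\begin{theorem}\label{thm:limit}
For every sector $B$ at $o$ and every locally constant family $\alpha_t$ on $B$,
\[\lim_{t\to o,\ t\in B}A_{Y_t}(\alpha_t)=A_{Y_o}(\alpha_o)\qquad\text{in }J_k(X,Y_o).\]
\end{theorem}

For hyperplane sections this property forces our definition, and the projection to $J_k(X,Y_o)$ cannot be avoided. In the next two statements $X\subseteq\PP^\ell$ is nondegenerate, $k=n$ has either parity, $S$ is the dual projective space, and $S^\circ$ parametrizes the smooth sections. We write $J_{\prim}(X)=J_n(X,Y_t)$ for $t\in S^\circ$.

\begin{theorem}\label{thm:sharp}
Let $Y_o$ be any hyperplane section.
\begin{enumerate}
\item[(i)] Every class in $H_{n-1}(Y_o)_{\van}$ is the specialization of a vanishing cycle on each nearby smooth section. Hence $A_{Y_o}$ is the only map for which Theorem \ref{thm:limit} holds.
\item[(ii)] Assume that $H_{n-1}(Y_t)_{\van}$ has positive rank for $t\in S^\circ$, and let $\omega$ be an integral primitive class. Then $A_{Y_t}(\alpha_t)(\omega)\in\R/\Z$ has a limit at $o$, for all sectors and all locally constant $\alpha_t$, if and only if $\omega$ restricts to zero in $H^n(Y_o,\R)$.
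\end{enumerate}
\end{theorem}

Let $T_\Z\to S^\circ$ be the covering space with fibers $H_{n-1}(Y_t)_{\van}$. Let $\mu:\overline T\to S$ be a holomorphic map from a normal analytic space, such that $T=\mu^{-1}(S^\circ)$ is dense and is a union of components of $T_\Z$. For odd $n$, Schnell's completion \cite{Sch} is an example.

\begin{corollary}\label{cor:ext}
The topological Abel-Jacobi map $T\to J_{\prim}(X)$ extends continuously to all points of $\overline T$ lying over sections $Y$ for which $H^n_{\prim}(X,\R)\to H^n(Y,\R)$ is zero. These include all sections that are rational homology manifolds. At any other point $p$, the projection of the map to $J_n(X,Y_{\mu(p)})$ has a limit.
\end{corollary}

Zhang \cite[Question 1.2]{Zh2} asked whether the map extends to Schnell's completion of the component of vanishing spheres. He showed that for a cubic threefold it does, except over the cones at Eckardt points. Corollary \ref{cor:ext} gives the positive part of this answer for every $X$ and every component.

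The proof of Theorem \ref{thm:main} has two steps. We characterize the canonical splitting by a Hermite interpolation problem for polynomials in one variable $u$, and then solve that problem with the forms \eqref{eq:sigma}. Equations of the type \eqref{eq:sigma} go back to \cite{DGMS}. The interpolating polynomials are a form of the twistor connection of Goncharov \cite{Gon} and Kapranov \cite{Kap}, and of Pridham's splitting over the ring $\R[x]$ filtered by powers of $x-i$ \cite{Pri}. Pridham also relates his splitting to the operators $d^c+xd$, in his work on homotopy types of K\"ahler and simplicial K\"ahler manifolds. We need in addition that the value at $u=0$ is the splitting of \cite{CKS}. We know no reference for this, and deduce it from a lemma of Deligne. Theorem \ref{thm:limit} rests on the asymptotics of the canonical splitting found by Kato, Nakayama and Usui \cite{KNU} and by Brosnan and Pearlstein \cite{BP}. Theorem \ref{thm:sharp}(ii) is an analogue of the description of singularities of normal functions in \cite{BFNP}, and our use of the Radon transform follows Beilinson \cite{Bei}.

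\medskip
\textbf{Structure of the paper.} Section \ref{sec:prelim} fixes a model for relative cohomology and states the known results on the canonical splitting that we use. Section \ref{sec:nodal} works out an example. Section \ref{sec:interp} treats the interpolation problem, and Section \ref{sec:proof} proves Theorem \ref{thm:main}. The statements on limits are proved in Section \ref{sec:limit}. Appendix \ref{app} contains the residue computation behind \eqref{eq:log}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Cocycles and Relative Cohomology}
A \emph{K\"ahler complex} $Z_\bullet$ is a finite sequence $Z_0,Z_1,\dots$ of compact K\"ahler manifolds, possibly disconnected, with maps $\rho:A^\bullet(Z_s)\to A^\bullet(Z_{s+1})$ on smooth forms. We require that $\rho^2=0$ and that $\rho$ is, component by component, an integral combination of pullbacks by holomorphic maps. A \emph{$k$-cocycle} is a sequence of forms $\tau_s\in A^{k-s}(Z_s)$ with
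\[d\tau_s=\rho\tau_{s-1}\qquad(s\ge0,\ \tau_{-1}=0).\]
It is a \emph{coboundary} if $\tau_s=d\lambda_s+\rho\lambda_{s-1}$ for some forms $\lambda_s$. After multiplying $\tau_s$ by $(-1)^{s(s-1)/2}$, these become the cocycles and coboundaries of the usual total complex. The quotient $H^k(Z_\bullet)$ is a real mixed Hodge structure \cite[Section 8.1]{Del}. The space $F^p$ consists of the classes of cocycles with all $\tau_s\in F^pA^{k-s}(Z_s)$, and $W_w$ consists of the classes of cocycles with $\tau_s=0$ for $s<k-w$. By means of hyperresolutions \cite{GNPP}, the cohomology of every pair of projective varieties is of this form.

Our main case is $Z_s=D^{(s)}$, with $(\rho\lambda)_{j_0\dots j_s}=\sum_m(-1)^m\lambda_{j_0\dots\widehat{j_m}\dots j_s}$. Here $H^k(Z_\bullet)=H^k(X,Y)=H^k_c(U)$, and a closed form $\eta$ with compact support in $U$ corresponds to $(\eta,0,0,\dots)$. The mixed Hodge structure is independent of the resolution, functorial in the pair, and dual to $H^{2n-k}(U)(n)$; see \cite{Fuj} for the K\"ahler setting. The pairing with relative homology is
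\begin{equation}\label{eq:pair}
\langle\tau,\Gamma\rangle=\sum_{s\ge0}(-1)^s\int_{\Gamma_s}\tau_s .
\end{equation}
Indeed, the right side kills coboundaries by Stokes' theorem, and it is correct on the cocycles $(\eta,0,0,\dots)$. Since $H^{k-1}(Y)$ has weights at most $k-1$ and $H^k(X)$ is pure of weight $k$, the sequence of the pair gives
\begin{equation}\label{eq:top}
H^k(X,Y)=W_kH^k(X,Y),\qquad \Gr^W_kH^k(X,Y,\R)=P^k(Y).
\end{equation}

\subsection{The $dd^c$-Lemma}
We use the following form of the lemma \cite[Section 5]{DGMS}. On a compact K\"ahler manifold, a form that is closed for both $d$ and $d^c$, and exact for one of them, equals $dd^c\sigma$ for some $\sigma$. If the form is real, $\sigma$ can be taken real.

\subsection{The Canonical Splitting}
A \emph{grading} of an increasing filtration $W$ is a semisimple endomorphism whose $w$-eigenspace is a complement of $W_{w-1}$ in $W_w$, for each $w$. The canonical splitting of a real mixed Hodge structure $(V,W,F)$ is a real grading $\hat G=\hat G_{(F,W)}$ of $W$. It is defined by universal Lie polynomials in the Hodge components of Deligne's operator $\delta$; see \cite[(6.60)]{CKS}, \cite[Section 1]{KNU} and \cite[Section 2]{BP}. We write $\hat V_w$ for its $w$-eigenspace. The canonical splitting commutes with morphisms, is compatible with duals and Tate twists, and depends continuously on $F$. If $V$ is $\R$-split, then $\hat V_w\otimes\C=\bigoplus_{p+q=w}I^{p,q}$, where $I^{p,q}$ is Deligne's bigrading.

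By \eqref{eq:top}, each $\omega\in P^k(Y)$ has a unique lift to the weight $k$ summand of $H^k(X,Y,\R)$. We denote it by $\hat\omega$.

We also need a construction of Deligne (see \cite{BP}). Let $N$ be a nilpotent endomorphism that preserves $W$ and has a relative weight filtration $M=M(N,W)$. Let $G$ be a grading of $M$ that preserves $W$ and satisfies $[G,N]=-2N$. For a grading $G'$ of $W$ commuting with $G$, let $N_0$ be the component of $N$ that commutes with $G'$. Then $(N_0,G-G')$ extends to an $\mathfrak{sl}_2$-triple $(N_0,G-G',N_0^+)$, which commutes with $G'$. There is exactly one $G'$ for which
\begin{equation}\label{eq:deligne}
[N-N_0,N_0^+]=0 .
\end{equation}
We denote it by $\mathsf D(N,G)$.

\begin{theorem}[Deligne; {\cite[Lemma 2.20]{BP}}]\label{thm:deligne}
Let $(N;F,W)$ be an admissible real nilpotent orbit whose limit mixed Hodge structure $(F,M)$ is $\R$-split. Then $\hat G_{(e^{iN}F,W)}=\mathsf D(N,\hat G_{(F,M)})$.
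\end{theorem}

\begin{theorem}[{\cite[Lemma 2.28 and Theorem 2.30]{BP}}; see also \cite{KNU}]\label{thm:BP}
Consider an admissible variation of mixed Hodge structure on $(\Delta^*)^r$, with coordinates $\zeta_j=e^{2\pi iz_j}$, unipotent monodromies $e^{N_j}$, period map $F(z)$, and limit mixed Hodge structure $(F_\infty,M)$. Let $z(m)=x(m)+iy(m)$ be a sequence with $x(m)\in[0,1]^r$ and all $y_j(m)\to\infty$, and put $g_m=\exp(\sum x_j(m)N_j)$. After passing to a subsequence, there are nonnegative linear combinations $N'_1,\dots,N'_d$ of the $N_j$ with the following properties. The filtrations $W^0=W$ and $W^j=M(N'_j,W^{j-1})$ exist, $W^d=M$, and
\[g_m^{-1}\,\hat G_{(F(z(m)),W)}\,g_m\longrightarrow G^0,\]
where the gradings $G^j$ of $W^j$ are given by $G^d=\hat G_{(F_\infty,M)}$ and $G^{j-1}=\mathsf D(N'_j,G^j)$.
\end{theorem}

\section{Nodal Curve Case}\label{sec:nodal}

Let $X=\PP^1\times\PP^1$ with coordinates $(z,w)$, and let $k=2$. For $c\in\C\setminus\{0,1\}$, let $Y$ be the union of $D_1=\{w=z\}$ and $D_2=\{w=cz\}$. This is a hyperplane section for $\mathcal O(2,2)$, with nodes at $z=0$ and $z=\infty$. We have $H_1(Y)_{\van}\cong\Z$, and $P^2(Y)$ is spanned by the integral class of
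\[\omega=\tfrac1{4\pi}dd^c\log(1+|z|^2)-\tfrac1{4\pi}dd^c\log(1+|w|^2).\]
Up to a constant on each component, the solution of \eqref{eq:sigma} is
\[\sigma_1=0\ \text{ on }D_1,\qquad \sigma_1=\frac1{4\pi}\log\frac{1+|z|^2}{1+|cz|^2}\ \text{ on }D_2 .\]

Suppose that $|c|\ne1$. The values of $\sigma_1$ on $D_2$ at the two nodes differ by $\frac1{2\pi}\log|c|$, so $\omega$ has no potential on $Y$. The line $I^{1,1}=F^1H^2(X,Y)$ is spanned by the cocycle $(\omega,-2i\partial\sigma_1,0)$, which is cohomologous to
\[(\omega,d^c\sigma_1,0)+i\,(0,0,\rho\sigma_1).\]
The second summand is nonzero in $W_0=H^1(Y)$, so $H^2(X,Y)$ is not $\R$-split. Thus neither of the original definitions applies.

To evaluate \eqref{eq:AZ}, take $\Gamma_0=\{(x,e^{\theta\log c}x):0\le x\le\infty,\ 0\le\theta\le1\}$. Its boundary consists of the ray $z\ge0$ on each component, and $d^c\sigma_1$ vanishes along these rays. So a generator of $H_1(Y)$ is sent to $\int_{\Gamma_0}\omega=\pm\frac1{2\pi}\arg c\in\R/\Z$.

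\section{The Canonical Splitting and Polynomial Interpolation}\label{sec:interp}

In this section $(V,W,F)$ is any real mixed Hodge structure, and $\Gr^{p,q}$ is the $(p,q)$-summand of $\Gr^W_{p+q}V_\C$, of dimension $h^{p,q}$.

\subsection{Interpolating Polynomials}

\begin{definition}
Let $p+q=w$. An \emph{interpolating polynomial of type $(p,q)$} is an element $v(u)=\sum_jv_ju^j$ of $V_\C[u]$ such that
\begin{enumerate}
\item[(I1)] $v_0\in W_w$, and $v_j\in W_{w-j-1}$ for $j\ge1$;
\item[(I2)] $v^{(m)}(i)\in F^{p-m}$ and $v^{(m)}(-i)\in\overline F^{\,q-m}$ for all $m\ge0$.
\end{enumerate}
\end{definition}

The image of such a polynomial in $\Gr^W_w$ is constant by (I1), and lies in $\Gr^{p,q}$ by (I2).

\begin{lemma}\label{lem:interp}
Every element of $\Gr^{p,q}$ is the image of a unique interpolating polynomial of type $(p,q)$.
\end{lemma}

\begin{proof}
Let $L$ be the finite-dimensional space of polynomials $\sum f_ju^j$ with $f_j\in W_{w-j-1}V_\C$ for all $j\ge0$. Let $L'$ and $L''$ be the subspaces cut out by the conditions (I2) at $i$ and at $-i$, respectively. We claim that $L=L'\oplus L''$. Write $a_+=\max(a,0)$.

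Suppose that $0\ne f\in L'\cap L''$, and let $r\ge1$ be the largest integer with $f\in W_{w-r}[u]$. The image of $f$ in $\Gr^W_{w-r}[u]$ is nonzero and has degree less than $r$. Its component of type $(p-a,q-b)$, where $a+b=r$, vanishes to order at least $a_+$ at $i$ and at least $b_+$ at $-i$. Since $a_++b_+\ge r$, every component is zero, a contradiction.

Next we count dimensions. Deligne's bigrading splits both $W$ and $F$, and its conjugate splits both $W$ and $\overline F$. So $L$, $L'$ and $L''$ have dimensions
\[\sum h^{p-a,q-b}(a+b),\qquad \sum h^{p-a,q-b}(a+b-a_+)_+,\qquad \sum h^{p-a,q-b}(a+b-b_+)_+,\]
with sums over $a+b\ge1$. Each term of the first sum is the sum of the corresponding terms of the other two. This proves the claim.

Two interpolating polynomials with the same image differ by an element of $L'\cap L''$, so they are equal. For existence, lift the given element to $g'\in F^p\cap W_w$ and to $g''\in\overline F^{\,q}\cap W_w$. Then $g'-g''\in W_{w-1}\subseteq L$, so $g'-g''=f''-f'$ with $f'\in L'$ and $f''\in L''$. Take $v=g'+f'=g''+f''$.
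\end{proof}

\subsection{The Value at the Origin}

\begin{theorem}\label{thm:interp}
If $v$ is an interpolating polynomial of type $(p,q)$, then $v(0)\in\hat V_{p+q}\otimes\C$.
\end{theorem}

\begin{proof}
Let $V^{p,q}$ be the space of constant terms of interpolating polynomials of type $(p,q)$. By Lemma \ref{lem:interp} it maps isomorphically onto $\Gr^{p,q}$. Conjugating coefficients shows that $\overline{V^{p,q}}=V^{q,p}$. So $V_\C=\bigoplus V^{p,q}$ defines an $\R$-split mixed Hodge structure $(V,W,F_0)$, with a real grading $G_0$. We must show that $G_0=\hat G_{(F,W)}$. To do this, we write $V$ as a quotient of a mixed Hodge structure to which Theorem \ref{thm:deligne} applies.

\emph{Step 1: a differential equation.} Define $\Phi(u)\in\End(V_\R)[u]$ by $\Phi(u)v(0)=v(u)$ for every interpolating polynomial $v$. Then $\Phi(0)=1$, and for $j\ge1$ the coefficient of $u^j$ lowers weights by at least $j+1$. In particular $\Phi$ is unipotent. By (I2),
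\[\Phi^{(m)}(i)F_0^p\subseteq F^{p-m},\]
and $\Phi(i)F_0^p=F^p$ because the dimensions agree.

Put $\beta=\Phi^{-1}\Phi'$. The coefficient of $u^j$ lowers weights by at least $j$ in $\Phi^{-1}$, and by at least $j+2$ in $\Phi'$. So $\beta=\sum_{l\ge2}\beta_l$, where $\beta_l$ has degree $-l$ with respect to $G_0$, and
\begin{equation}\label{eq:beta}
\deg_u\beta_l\le l-2,\qquad \beta_l^{(m)}(i)F_0^p\subseteq F_0^{p-m-1}.
\end{equation}
To see the second property, differentiate $\Phi'=\Phi\beta$:
\[\Phi(i)\beta^{(m)}(i)=\Phi^{(m+1)}(i)-\sum_{j=1}^m\binom mj\Phi^{(j)}(i)\beta^{(m-j)}(i).\]
Induction on $m$ gives the property for $\beta$. It passes to each $\beta_l$ because $G_0$ preserves $F_0$.

\emph{Step 2: a nilpotent orbit.} For $l\ge2$, let $K_l$ be the real vector space with basis $\xi_{l,0},\dots,\xi_{l,l-2}$. Give $\xi_{l,m}$ the type $(-1-m,-1-m)$, and put $N_0\xi_{l,m}=\xi_{l,m+1}$, with $\xi_{l,l-1}=0$. This is the limit of the standard polarized nilpotent orbit of weight $-l$ on the irreducible $\mathfrak{sl}_2$-module with highest weight vector $\xi_{l,0}$.

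Let $c$ be the difference between the largest and the smallest weight of $V$. Let $Q$ be the tensor algebra on $\bigoplus_lK_l$, modulo the ideal spanned by the $K_{l_1}\otimes\dots\otimes K_{l_r}$ with $l_1+\dots+l_r>c$. Put $E=Q\otimes V$. The types on the $K_l$ and the bigrading $V^{p,q}$ define an $\R$-split mixed Hodge structure $(F_E,M)$ on $E$, with grading $G$. Define a second grading $G'$ by placing $K_l$ in degree $-l$ and grading $V$ by $G_0$. Let $W$ be the filtration of $E$ that it splits.

Let $N_0$ act on $Q$ as a derivation and on $V$ by zero. Put
\[N=N_0+L_\xi,\qquad \xi=\sum_{l\le c}\xi_{l,0},\]
where $L_\xi$ is left multiplication by $\xi$. Then $N$ has type $(-1,-1)$ for $(F_E,M)$, preserves $W$, and induces $N_0$ on $\Gr^WE$. Each $\Gr^W_wE$ is a sum of tensor products of the orbits $K_l$ and of pure real Hodge structures, and the latter are always polarizable. Hence $M=M(N,W)$, and $(N;F_E,W)$ is an admissible nilpotent orbit with $\R$-split limit. The operator $N_0^+$ acts on $Q$ as a derivation that kills $\xi$, so it commutes with $L_\xi$. By \eqref{eq:deligne} and Theorem \ref{thm:deligne},
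\begin{equation}\label{eq:GE}
G'=\mathsf D(N,G)=\hat G_{(e^{iN}F_E,W)} .
\end{equation}

\emph{Step 3: the quotient map.} Define an algebra homomorphism $\chi:Q\to\End(V_\R)$ by $\chi(\xi_{l,m})=\beta_l^{(m)}(0)$. It is well defined by the choice of $c$. Taylor's formula and the degree bound in \eqref{eq:beta} give
\begin{equation}\label{eq:taylor}
\chi(e^{uN_0}\xi_{l,m})=\beta_l^{(m)}(u).
\end{equation}
Let $\kappa:E\to V$ be the real surjection $x\otimes v\mapsto\chi(x)v$. It satisfies $\kappa G'=G_0\kappa$. By \eqref{eq:taylor} at $u=i$ and the second part of \eqref{eq:beta}, it maps $e^{iN_0}F_E^p$ into $F_0^p$.

Put $\Theta(u)=e^{uN}e^{-uN_0}$. Then $\Theta^{-1}\Theta'=e^{uN_0}L_\xi e^{-uN_0}$ is left multiplication by $e^{uN_0}\xi$. So $\kappa\,\Theta^{-1}\Theta'=\beta\kappa$ by \eqref{eq:taylor}. It follows that $\Phi\kappa\Theta^{-1}$ has derivative zero, and therefore $\kappa\Theta=\Phi\kappa$. At $u=i$ we obtain
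\[\kappa(e^{iN}F^p_E)=\Phi(i)\,\kappa(e^{iN_0}F^p_E)\subseteq\Phi(i)F_0^p=F^p .\]
Thus $\kappa$ is a morphism of mixed Hodge structures from $(E,W,e^{iN}F_E)$ onto $(V,W,F)$. Functoriality and \eqref{eq:GE} give $\hat G_{(F,W)}\kappa=\kappa G'=G_0\kappa$. Hence $\hat G_{(F,W)}=G_0$.
\end{proof}

\begin{remark}
Take $V=H^3(X,Y)$ and a class $\omega\in\Gr^{2,1}$. Its lifts $\omega'\in I^{2,1}$ and $\omega''\in\overline{I^{1,2}}$ satisfy $\omega''-\omega'=\epsilon_1+\epsilon_0$, with $\epsilon_1\in I^{1,0}$ and $\epsilon_0\in I^{0,0}$. The interpolating polynomial is $\omega'+x\epsilon_1+x^2\epsilon_0$, where $x=(1+iu)/2$. So
\[\hat\omega=\omega'+\tfrac12\epsilon_1+\tfrac14\epsilon_0 .\]
Whenever $\epsilon_0\ne0$, this differs from the average $\frac12(\omega'+\omega'')$, which is the lift given by the real part of Deligne's section.
\end{remark}

\section{Proof of the Main Theorem}\label{sec:proof}

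\subsection{Normalized Cocycles}
Let $Z_\bullet$ be a K\"ahler complex, let $c\ge0$, and put $w=k-c$. We call a $k$-cocycle $\tau$ \emph{normalized of weight $w$} if $\tau_s=0$ for $s<c$, the leading term $\tau_c$ is $d^c$-closed, and $\tau_s$ is $d^c$-exact for $s>c$.

\begin{lemma}\label{lem:ladder}
Let $\eta$ be a $w$-form on $Z_c$ such that $d\eta=d^c\eta=0$ and $\rho\eta$ is $d$-exact. Put $\tau_c=\eta$.
\begin{enumerate}
\item[(i)] The equations $\rho\tau_s=dd^c\sigma_{s+1}$, $\tau_{s+1}=d^c\sigma_{s+1}$ can be solved successively for $s\ge c$, whatever solutions are chosen at the earlier steps. The result is a normalized cocycle.
\item[(ii)] The class of a normalized cocycle with leading term $\eta$ depends only on $[\eta]\in H^w(Z_c)$.
\item[(iii)] If $\eta$ has type $(p,q)$, one can arrange that $\tau_{c+j}$ has only components of types $(p-a,q-b)$ with $a,b\ge0$ and $a+b=j$.
\end{enumerate}
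\end{lemma}

\begin{proof}
(i) The form $\rho\eta$ is $d$-exact and $d^c$-closed. For $s>c$, the form $\rho\tau_s$ is $d^c$-exact, and $d\rho\tau_s=\rho^2\tau_{s-1}=0$. In both cases the $dd^c$-lemma applies.

(ii) Two leading terms with the same class differ by a $dd^c$-exact form. So it suffices to show that a cocycle whose terms are all $d^c$-exact is a coboundary. Its first nonzero term $\tau_s$ is $d$-closed, so $\tau_s=d\lambda$ with $\lambda$ $d^c$-exact. Subtract the coboundary with terms $d\lambda$ on $Z_s$ and $\rho\lambda$ on $Z_{s+1}$. All terms are still $d^c$-exact, and the first nonzero one comes later. We conclude by induction.

(iii) Suppose this holds for $\tau_{c+j}$. Since $dd^c$ has type $(1,1)$, we may discard all components of $\sigma_{c+j+1}$ except those of types $(p-a-1,q-b-1)$ with $a,b\ge0$ and $a+b=j$. Then $d^c\sigma_{c+j+1}$ has the required types.
\end{proof}

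The next theorem holds in every weight, and it applies in particular to every pair of projective varieties.

\begin{theorem}\label{thm:ddc}
The classes of normalized cocycles of weight $w$ form the weight $w$ summand of the canonical splitting of $H^k(Z_\bullet)$.
\end{theorem}

\begin{proof}
We work over $\C$. Let $\tau$ be normalized with leading term $\eta$. As $\partial\eta=\bar\partial\eta=0$, each component $\eta^{p,q}$ is closed, and $\rho\eta^{p,q}$ is exact by the Hodge decomposition. To show that $[\tau]$ lies in the weight $w$ summand, we may therefore assume by Lemma \ref{lem:ladder} that $\eta$ has type $(p,q)$ and that $\tau$ is as in part (iii).

For $u\ne\pm i$, let $R_u$ multiply forms of type $(p-a,q-b)$ by $(1+iu)^a(1-iu)^b$. Let $R_\infty$ multiply them by $i^a(-i)^b$. These operators commute with $\rho$. We have $\partial R_u=(1+iu)R_u\partial$ and $\bar\partial R_u=(1-iu)R_u\bar\partial$, and similarly for $R_\infty$. Hence
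\begin{equation}\label{eq:R}
dR_u=R_u(d-u\,d^c),\qquad dR_\infty=-R_\infty d^c .
\end{equation}
All terms of $\tau$ are $d^c$-closed, so $R_u\tau$ is a cocycle. It is a polynomial in $u$ by the condition on types. We claim that $v(u)=[R_u\tau]$ is an interpolating polynomial of type $(p,q)$.

The factor $(1+iu)^a$ vanishes to order $a$ at $u=i$. So the $m$-th derivative of $R_u\tau$ at $i$ involves only types with $a\le m$, and lies in $F^{p-m}$. The same argument applies at $-i$. This proves (I2).

We have $v(0)=[\tau]\in W_w$. The form $R_u\tau_{c+j}$ has degree at most $j$ in $u$. So for $j\ge1$, the coefficient of $u^j$ in $R_u\tau$ is a cocycle that vanishes on $Z_s$ for $s<c+j$. By \eqref{eq:R}, its term on $Z_{c+j}$ is
\[R_\infty d^c\sigma_{c+j}=-dR_\infty\sigma_{c+j}.\]
This term is removed by subtracting a coboundary, so $v_j\in W_{w-j-1}$. This proves (I1). By Theorem \ref{thm:interp}, $[\tau]=v(0)$ lies in the weight $w$ summand.

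It remains to see that the normalized classes surject onto $\Gr^W_w$. Let $\tau'$ be any cocycle with $\tau'_s=0$ for $s<c$, and let $\eta$ be the harmonic part of the closed form $\tau'_c$. Then $\rho\eta$ is exact, and the normalized cocycle with leading term $\eta$ has the same class as $\tau'$ modulo $W_{w-1}$.
\end{proof}

\subsection{The Comparison}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $[\omega]\in P^k(Y)$. Each $D_j$ maps into $Y$, so $\rho\pi^*\omega$ is exact, and Lemma \ref{lem:ladder} provides the forms $\sigma_s$ of \eqref{eq:sigma}. The cocycle $(\pi^*\omega,d^c\sigma_1,d^c\sigma_2,\dots)$ is normalized of weight $k$. Its image in $H^k(X)$ is $[\omega]$, because $\pi^*$ is injective on cohomology. Theorem \ref{thm:ddc} gives
\begin{equation}\label{eq:hat}
[(\pi^*\omega,d^c\sigma_1,d^c\sigma_2,\dots)]=\hat\omega .
\end{equation}
By \eqref{eq:pair}, the functional \eqref{eq:AZ} is therefore
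\begin{equation}\label{eq:A}
[\omega]\mapsto\langle\hat\omega,\Gamma\rangle .
\end{equation}
It depends only on $\Gamma\in H_k(X,Y,\Z)$, and $\alpha$ determines $\Gamma$ up to the image of $H_k(X,\Z)$. So $A_Y^{\mathrm Z}$ is a well-defined homomorphism, independent of all choices.

Under Lefschetz duality we may take $\tilde\alpha_\Z=-\Gamma$. The element $s_\R(\alpha)-\tilde\alpha_\Z$ of $P^k(Y)^\vee$ is evaluated on $[\omega]$ by pairing it with any lift of $[\omega]$ to $H^k(X,Y)$. We use the lift $\hat\omega$. The canonical splitting is compatible with duality, so $\hat\omega$ annihilates the summands of $H^{2n-k}(U)$ of weight greater than $2n-k$. Hence $\langle\hat\omega,s_\R(\alpha)\rangle=0$, and
\[\langle\hat\omega,\ s_\R(\alpha)-\tilde\alpha_\Z\rangle=-\langle\hat\omega,\tilde\alpha_\Z\rangle=\langle\hat\omega,\Gamma\rangle .\]
This proves $A^{\mathrm S}_Y=A^{\mathrm Z}_Y$. Formula \eqref{eq:log} follows from the middle expression, \eqref{eq:hat} and Proposition \ref{prop:log}.

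A holomorphic map of pairs $f:(X_1,Y_1)\to(X_2,Y_2)$ induces a morphism of mixed Hodge structures on relative cohomology. So $f^*\hat\omega=\widehat{f^*\omega}$, and \eqref{eq:A} gives $A_{Y_2}f_*=f_*A_{Y_1}$.

Finally, let $k=2r+1$, and let $\alpha$ be the class of an analytic $r$-cycle. By functoriality we may assume that $Y$ is its support. Then $\pi^*\omega$ restricts to the zero form on each $D_j$, because its degree exceeds the real dimension of $Y$. So we can take all $\sigma_s=0$, and \eqref{eq:AZ} becomes $\int_\Gamma\omega$. This is Griffiths' integral, under the usual identification of $H^k(X,\R)^\vee$ with $(F^{r+1}H^k(X,\C))^\vee$.
\end{proof}

\section{Limits of the Topological Abel-Jacobi Map}\label{sec:limit}

\subsection{Invariant Vectors}

\begin{lemma}\label{lem:inv}
Let $N$, $W$, $M$, $G$ be as in Deligne's construction, and let $G'=\mathsf D(N,G)$. Let $v\in W_k$ satisfy $Nv=0$. Then $v\in M_k$. If moreover $Gv=kv$, then $G'v=kv$.
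\end{lemma}

\begin{proof}
As $G$ preserves $W_k\cap\ker N$, we may assume that $v\ne0$ and $Gv=wv$. Write $v=\sum_{j\le a}v_j$, with $G'v_j=jv_j$ and $v_a\ne0$. Then $a\le k$, and $v_j$ has weight $w-j$ for the triple $(N_0,G-G',N_0^+)$. Since $N-N_0$ strictly lowers the $G'$-degree, $N_0v_a=0$. A lowest weight vector has weight at most zero, so $w\le a\le k$. This proves the first assertion.

Suppose that $w=k$. Then $a=k$, and $v_k$ is a lowest weight vector of weight zero, so $N_0^+v_k=0$. By \eqref{eq:deligne}, $N_0^+$ kills
\[N(v-v_k)=-(N-N_0)v_k .\]
If $v\ne v_k$, let $v_b$ be the top component of $v-v_k$. Taking components of degree $b$ gives $N_0^+N_0v_b=0$. In a representation of $\mathfrak{sl}_2$ one has $\ker N_0^+\cap\operatorname{im}N_0=0$, so $N_0v_b=0$. This is impossible, because $v_b$ has weight $k-b>0$.
\end{proof}

\subsection{Degeneration in a Family}
We return to the family $\{Y_t\}_{t\in S}$ of the introduction. Let $\mathcal V$ be the variation on $S^\circ$ with fibers $H^k(X,Y_t)$. Its local monodromy is quasi-unipotent. We use the following standard fact. For a holomorphic arc $\Delta\to S$ centered at $o$ that maps $\Delta^*$ into $S^\circ$, the map $\spe^*$ from $H^k(X,Y_o)$ to the limit mixed Hodge structure is a morphism of mixed Hodge structures. See \cite{SZ} and \cite[Expos\'e IV]{GNPP}; in Saito's theory \cite{Sai} it is the natural map from the stalk to the nearby cycles.

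Fix $\omega\in P^k(Y_o)$. For $t$ near $o$, let $\hat\omega_t\in H^k(X,Y_t,\R)$ be its canonical lift.

\begin{proposition}\label{prop:local}
Let $\mu:\Delta^r\to S$ be holomorphic, with $\mu(0)=o$ and $\mu((\Delta^*)^r)\subseteq S^\circ$. Trivialize $\mu^*\mathcal V$ flatly on the universal cover, with $\zeta_j=e^{2\pi iz_j}$. Then $\hat\omega_{\mu(\zeta)}\to\spe^*\hat\omega_o$ when all $\operatorname{Im}z_j\to\infty$ and all $\operatorname{Re}z_j\in[0,1]$.
\end{proposition}

\begin{proof}
After taking roots of the coordinates, we may assume that the monodromy is unipotent. The class $v=\spe^*\hat\omega_o$ is a single-valued flat section near the origin, so $N_jv=0$ for all $j$. The limit $(F_\infty,M)$ is also the limit along the diagonal arc $\zeta_1=\dots=\zeta_r$. So $\spe^*$ is a morphism into it, and functoriality gives $\hat G_{(F_\infty,M)}v=kv$.

It suffices to prove convergence along a subsequence of any given sequence $z(m)$. Choose a subsequence as in Theorem \ref{thm:BP}. By \eqref{eq:top} we have $v\in W^0_k$. The first part of Lemma \ref{lem:inv} and ascending induction give $v\in W^j_k$ for all $j$. Since $G^dv=kv$, the second part and descending induction give $G^0v=kv$.

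Let $\Pi_m$ be the projector onto the $k$-eigenspace of $\hat G_{(F(z(m)),W)}$. It is a fixed polynomial in this grading, so $g_m^{-1}\Pi_mg_mv\to v$. As $g_mv=v$ and the $g_m$ are bounded, $\Pi_mv\to v$. Finally, $v$ is a lift of $\omega$, so $\Pi_mv$ is the canonical lift of $\omega$ at $z(m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Let $t_m\to o$ in $B$. Again it suffices to prove convergence along a subsequence, and we may assume $t_m\ne o$. Take a resolution $\tilde S\to S$ that is an isomorphism over $S^\circ$, with $\tilde S\setminus S^\circ$ a simple normal crossing divisor. We may assume that $t_m$ converges to a point of $\tilde S$. Choose algebraic local coordinates $\zeta_1,\dots,\zeta_r$ there such that $\zeta_1\cdots\zeta_r$ vanishes on the boundary and at no $t_m$. For this, take equations of the boundary components and complete them by general coordinates.

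Divide a small $(\Delta^*)^r$ into $2^r$ semialgebraic pieces, according to which $\zeta_j$ are real and positive. Each piece lifts continuously to the strip $0\le\operatorname{Re}z_j<1$, and meets $B$ in finitely many connected components. We may assume that all $t_m$ lie in one component. On it, $\alpha_t$ is constant in the flat trivialization, so it is the boundary of a constant class $\Gamma\in H_k(X,Y_t,\Z)$. For every $\omega\in P^k(Y_o)$, Proposition \ref{prop:local} gives
\begin{equation}\label{eq:conv}
\langle\hat\omega_{t_m},\Gamma\rangle\longrightarrow\langle\spe^*\hat\omega_o,\Gamma\rangle=\langle\hat\omega_o,\spe\,\Gamma\rangle .
\end{equation}
The boundary of $\spe\,\Gamma$ is $\alpha_o$, so the theorem follows from \eqref{eq:A}.
\end{proof}

\subsection{Hyperplane Sections}
From now on $k=n$ and $S$ is the dual of $\PP^\ell$. Let $j:S^\circ\to S$ be the inclusion, and let $f:\mathcal U\to S$ be the family of complements $X\setminus Y_t$. The stalk of $R^nf_!\C$ at $t$ is $H^n(X,Y_t,\C)$.

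\begin{lemma}\label{lem:radon}
If the smooth sections have vanishing homology of positive rank, then the natural map $R^nf_!\C\to j_*\mathcal V_\C$ is an isomorphism.
\end{lemma}

\begin{proof}
The morphism $f$ is affine, so $\mathcal K=Rf_!\C[n+\ell]$ has no perverse cohomology in negative degrees \cite[Section 4.1]{BBD}. Let $\mathcal P={}^pH^0\mathcal K$. Perverse sheaves on $S$ have no ordinary cohomology below degree $-\ell$, so $R^nf_!\C=\mathcal H^{-\ell}(\mathcal K)=\mathcal H^{-\ell}(\mathcal P)$.

Let $g:\mathcal Y\to S$ be the universal hyperplane section. Then $Rg_*\C[n+\ell-1]$ is the Radon transform of the simple perverse sheaf $\C_X[n]$. By Brylinski's theorem (\cite{Bry}; see also \cite[Chapter IV]{KW}), the functor ${}^pH^0$ of the Radon transform induces an equivalence between the categories of perverse sheaves on $\PP^\ell$ and on $S$, each taken modulo constant perverse sheaves. So ${}^pH^0(Rg_*\C[n+\ell-1])$ has at most one nonconstant composition factor. By the triangle of the pair $(X\times S,\mathcal Y)$, it maps to $\mathcal P$ with constant kernel and cokernel. So $\mathcal P$ too has at most one nonconstant composition factor.

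The restriction of $\mathcal P$ to $S^\circ$ is $\mathcal V_\C[\ell]$. The local system $\mathcal V_\C$ contains the vanishing cohomology $H^{n-1}(Y_t)/H^{n-1}(X)$, which is nonzero and has no invariants by Lefschetz theory. So the nonconstant factor exists and has full support. Hence all composition factors of $\mathcal P$ have full support, and $\mathcal P$ is the intermediate extension of $\mathcal V_\C[\ell]$. Therefore $\mathcal H^{-\ell}(\mathcal P)=j_*\mathcal V_\C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(i) Let $h_t$ be a linear form defining $Y_t$ and depending continuously on $t$, and let $|h_t|$ be its Fubini-Study norm on $X$. For small $\varepsilon$, the inclusion of $Y_o$ in $\mathcal N=\{|h_o|<2\varepsilon\}$ is a homotopy equivalence. Take $t\in S^\circ$ close to $o$, and a regular value $\varepsilon'$ of $|h_t|$ close to $\varepsilon$. Then $\mathcal N'=\{|h_t|\le\varepsilon'\}$ lies between $Y_o$ and $\mathcal N$. With integral coefficients, $\spe$ is the composite
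\[H_n(X,Y_t)\to H_n(X,\mathcal N')\to H_n(X,\mathcal N)\cong H_n(X,Y_o).\]
The second arrow is onto, because the isomorphism $H_n(X,Y_o)\to H_n(X,\mathcal N)$ factors through it. The function $-\log|h_t|$ is strictly plurisubharmonic off $Y_t$. As in Bott's proof of the Lefschetz theorem \cite{Bott}, $\mathcal N'$ is therefore obtained from $Y_t$, up to homotopy, by attaching cells of dimension at least $n$. So $H_{n-1}(\mathcal N',Y_t)=0$, and the first arrow is onto. Taking boundaries shows that $\spe$ is onto on vanishing homology. For uniqueness, transport a preimage of a given class along a short semialgebraic arc in $S^\circ$ that ends at $o$. Such an arc is a sector.

(ii) If $\omega\in P^n(Y_o)$, the limits exist by Theorem \ref{thm:limit}. Conversely, suppose that all the limits exist. We may assume $o\notin S^\circ$. Choose a semialgebraic triangulation of $S$ with $S\setminus S^\circ$ a subcomplex and $o$ a vertex, and let $O$ be the open star of $o$. For each simplex $\theta$ that has $o$ as a vertex and is not contained in $S\setminus S^\circ$, let $B_\theta$ be its open star. Each $B_\theta$ is a contractible sector at $o$. These sets cover $O\cap S^\circ$, and a nonempty intersection of two of them is again one of them.

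Let $\Gamma$ be a flat section of $H_n(X,Y_t,\Z)$ over $B_\theta$. The real function $\langle\hat\omega_t,\Gamma\rangle$ is continuous, and by assumption it converges modulo $\Z$ as $t\to o$. Since $B_\theta$ is a sector, it converges in $\R$. This holds for all $\Gamma$, so $\hat\omega_t$ converges to a flat section $v_\theta$ of $\mathcal V$ over $B_\theta$, which lifts $\omega$. Taking the limit inside $B_\theta\cap B_{\theta'}$ shows that $v_\theta=v_{\theta'}$ there. So $\omega$ has a flat lift over $O\cap S^\circ$. By Lemma \ref{lem:radon}, its germ at $o$ comes from $H^n(X,Y_o,\C)$. Thus $\omega$ lies in the image of $H^n(X,Y_o,\C)\to H^n(X,\C)$, and it restricts to zero on $Y_o$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ext}]
Let $p\in\overline T$ and $o=\mu(p)$. The space $T$ carries a tautological flat section $\alpha$ of the vanishing homology. Since $\overline T$ is normal, $p$ has arbitrarily small neighborhoods that meet $T$ in a connected set. So $\spe(\alpha)$ is a constant $\alpha_p\in H_{n-1}(Y_o)_{\van}$ near $p$.

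Given a sequence in $T$ tending to $p$, take a log resolution of $(\overline T,\overline T\setminus T)$ near $p$. Choose a subsequence and holomorphic coordinates as in the proof of Theorem \ref{thm:limit}. The section $\alpha$ is flat on all of $(\Delta^*)^r$, so it has a constant lift $\Gamma$ on the universal cover, and \eqref{eq:conv} holds. Hence the projection of the map to $J_n(X,Y_o)$ has the limit $A_{Y_o}(\alpha_p)$ at $p$. If $H^n_{\prim}(X,\R)$ restricts to zero on $Y_o$, then $J_n(X,Y_o)=J_{\prim}(X)$. As $T$ is dense, the limits at such points define a continuous extension.

Finally, let $Y$ be a rational homology manifold. We may assume $n\ge2$. Then $Y$ is connected and locally irreducible, so it is irreducible, and its class is proportional to the hyperplane class $h$. The composite $H^n(Y,\R)\to H_{n-2}(Y,\R)\to H_{n-2}(X,\R)$ is injective, by Poincar\'e duality and the Lefschetz theorem. It sends $\omega_{|Y}$ to a multiple of the Poincar\'e dual of $\omega\cup h$, which is zero if $\omega$ is primitive.
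\end{proof}

\appendix
\section{Pairing with logarithmic forms}\label{app}

The cohomology of $U$ is computed by the complex of logarithmic forms on $X'$, which is generated locally by the smooth forms and the $dz_j/z_j$, where $z_j$ is an equation of $D_j$ \cite[Section 5]{GS}. Such forms are integrable. If $\eta$ and $\eta'$ have no pole along $D_j$, we put
\[\Res_j\Big(\eta\wedge\frac{dz_j}{2\pi i\,z_j}+\eta'\Big)=\eta_{|D_j}.\]
The operators $\Res_j$ commute with $d$ and anticommute with each other. Let $\Res^s\varphi$ be the form on $D^{(s)}$ that equals $\Res_{j_1}\cdots\Res_{j_s}\varphi$ on $D_{j_1}\cap\dots\cap D_{j_s}$, for $j_1<\dots<j_s$. In particular $\Res^0\varphi=\varphi$.

\begin{proposition}\label{prop:log}
For a $k$-cocycle $\tau$ and a closed logarithmic $(2n-k)$-form $\varphi$, the duality pairing of $H^k(X,Y)$ with $H^{2n-k}(U)$ is
\[\langle\tau,\varphi\rangle=\sum_{s\ge0}\int_{D^{(s)}}\tau_s\wedge\Res^s\varphi .\]
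\end{proposition}

\begin{proof}
For a compactly supported smooth function $\lambda$ on $\C$, Cauchy's formula reads
\begin{equation}\label{eq:cauchy}
\int_\C d\lambda\wedge\frac{dz}{2\pi i\,z}=-\lambda(0).
\end{equation}
By a partition of unity and Fubini's theorem, it follows that $\int d\psi=-\sum_j\int\Res_j\psi$ for every logarithmic form $\psi$ of degree one less than the top degree on a component of $D^{(s)}$. Apply this to $\psi=\lambda_s\wedge\Res^s\varphi$, with $\lambda_s$ smooth of degree $k-s-1$. Moving $\Res_j$ to its place in the ordered product produces the sign in the definition of $\rho$. Thus
\[\int_{D^{(s)}}d\lambda_s\wedge\Res^s\varphi=-\int_{D^{(s+1)}}\rho\lambda_s\wedge\Res^{s+1}\varphi .\]
So the stated sum vanishes on coboundaries. Every class has a representative $(\eta,0,0,\dots)$ with $\eta$ compactly supported in $U$. On it the sum equals $\int_U\eta\wedge\varphi$, which is the duality pairing.
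\end{proof}

\begin{remark}
For a smooth hyperplane section, \eqref{eq:log} has two terms. It is then the formula of \cite[Theorem 1.5]{Zh1}, except that the second term is printed there with the opposite sign. With our normalization of the residue, the sign is dictated by \eqref{eq:cauchy}.
\end{remark}

\end{document}
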